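\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Ex}{\mathop{\mathbb{E}}\nolimits}
\newcommand{\DTV}[2]{\mathrm{D}_{\mathrm{TV}}\left(#1,#2\right)}

\title{Logarithmic mixing in positively weighted restricted Boltzmann machines via submodularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof that the alternating-scan sampler mixes in $O(\log n)$ steps on every restricted Boltzmann machine with nonnegative weights.
This sharpens a polylogarithmic bound of Feng, Guo, and Yang, and removes their lower bound on the nonzero weights.
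The same proof gives $O(n\log n)$ mixing of the Glauber dynamics for ferromagnetic two-spin systems with $\beta\le 1$ and $\lambda\le\gamma/\beta$.
\end{abstract}

\maketitle

\section{Introduction}

Restricted Boltzmann machines (RBMs) \cite{AHS85,Smo86} are two-layer probabilistic models that are widely used in machine learning.
Fitting one to data requires samples from the model, and these are usually drawn by resampling the two layers in turn \cite{Hin02}.
Feng, Guo, and Yang \cite{FGY26} recently showed that this chain mixes in polylogarithmic time if the weights are positive, however large they are.
In this paper, we prove a stronger form of their theorem from first principles.

We begin with the model.
A \emph{Boltzmann machine} on a set $V$ of $n$ variables has a weight $w_{uv}$ for each pair of distinct variables and a weight $\theta_v$ for each variable.
Its Gibbs distribution on $\{0,1\}^V$ is\footnote{Summing over ordered pairs instead would double each $w_{uv}$, which makes no difference to Theorem~\ref{thm:rbm}.}
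\[
  \mu(x)\propto\exp\Big(\sum_{\{u,v\}}w_{uv}x_ux_v+\sum_{v}\theta_vx_v\Big).
\]
The machine is \emph{restricted} if $V=V_0\uplus V_1$ and $w_{uv}=0$ for all $u,v$ in the same layer $V_i$.
Step $t$ of the \emph{alternating-scan sampler} redraws the layer $V_{t\bmod 2}$ from $\mu$, conditioned on the current values of the other layer.
For $\epsilon\in(0,1)$, the \emph{mixing time} $t_{\mathrm{mix}}(\epsilon)$ of a chain is the least $t$ such that, from every starting state, the law at time $t$ has total variation distance less than $\epsilon$ from $\mu$.

Our main result is the following.

\begin{theorem}\label{thm:rbm}
Consider an RBM on $n$ variables in which all $w_{uv}$ and all $\theta_v$ are nonnegative.
Then the alternating-scan sampler satisfies $t_{\mathrm{mix}}(\epsilon)\le 2\log_2\frac n\epsilon+2$.
\end{theorem}

The bound in \cite[Theorem 1]{FGY26} is $O((\log n)^{C(c)}\log\frac1\epsilon)$, under the extra hypothesis that every nonzero $w_{uv}$ is at least a constant $c>0$.
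Its authors conjectured that this hypothesis is unnecessary, and Theorem~\ref{thm:rbm} confirms this.
The order $\log n$ cannot be improved (see Section~\ref{sec:main}).
Before \cite{FGY26}, logarithmic bounds had been obtained by Tosh \cite{Tos16} for weight matrices of small norm, and by Kwon, Qin, Wang, and Wei \cite{KQWW26} for mean-field machines.

\subsection{Ferromagnetic two-spin systems}

As in \cite{FGY26}, we work with a more general model.
A \emph{two-spin system} on a simple graph $G=(V,E)$ with $n$ vertices has edge activities $\beta_e,\gamma_e>0$, external fields $\lambda_v>0$, and Gibbs distribution
\[
  \mu(x)\propto\prod_{v:\,x_v=0}\lambda_v\prod_{uv\in E:\,x_u=x_v=0}\beta_{uv}\prod_{uv\in E:\,x_u=x_v=1}\gamma_{uv}.
\]
It is \emph{ferromagnetic} if $\beta_e\gamma_e\ge1$ on every edge.
An RBM is the system on the complete bipartite graph between $V_0$ and $V_1$ with
\begin{align}\label{eq:reparam}
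  \beta_{uv}=1,\qquad\gamma_{uv}=\exp(w_{uv}),\qquad\lambda_v=\exp(-\theta_v).
\end{align}
The alternating-scan sampler makes sense on any bipartite graph.
On an arbitrary graph, a step of the \emph{Glauber dynamics} redraws one uniformly chosen vertex conditioned on all the others.
We analyse both chains under one assumption, which has a parameter $\lambda>0$.

\begin{condition}\label{cond}
For all $e\in E$ and $v\in V$, we have $\beta_e\le1\le\beta_e\gamma_e$ and $\lambda_v\le\lambda\le\gamma_e/\beta_e$.
\end{condition}

\begin{theorem}\label{thm:scan}
Under Condition~\ref{cond}, if $G$ is bipartite, then $2t$ steps of the alternating-scan sampler bring any starting state within total variation distance $n\big(\frac{\lambda}{1+\lambda}\big)^t$ of $\mu$.
In particular, $t_{\mathrm{mix}}(\epsilon)\le2\left\lceil(1+\lambda)\log\frac n\epsilon\right\rceil$.
\end{theorem}

\begin{theorem}\label{thm:glauber}
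Under Condition~\ref{cond}, the Glauber dynamics satisfies $t_{\mathrm{mix}}(\epsilon)\le\left\lceil(1+\lambda)\,n\log\frac n\epsilon\right\rceil$.
\end{theorem}

These statements contain Theorems 3 and 5 of \cite{FGY26}, respectively.
Both of those theorems concern ferromagnetic systems with $\beta_e\le\beta\le1<\gamma\le\gamma_e$ and $\lambda_v<\lambda<\sqrt{\gamma/\beta}$ (with $\beta=1$ for the alternating scan), and such systems satisfy Condition~\ref{cond}.
We replace their factor $(\log n)^{C}$ by $O(\log n)$, and extend the range to $\lambda\le\gamma/\beta$.
This is also the range in which Liu, Lu, and Zhang \cite{LLZ14} gave a polynomial-time algorithm by reduction to the Ising model.

The proof in \cite{FGY26} combines self-avoiding walk trees \cite{Wei06}, a potential function \cite{GL18}, spectral independence \cite{ALO24}, censoring, and a typical-case version of the spatial mixing criterion of Mossel and Sly \cite{MS13}.
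We need none of these, and use submodularity instead.
That a spin dynamics can preserve submodularity is an old idea.
Harris \cite{Har74} proved it for contact processes with concave infection rates.
Mossel and Roch \cite{MR10} proved it for threshold models of influence in social networks, settling a conjecture of Kempe, Kleinberg, and Tardos \cite{KKT03}.
Our Lemma~\ref{lem:preserve} is the one-update form of their result, for which we give a direct proof.
Submodularity of equilibrium influences has also been used to learn ferromagnetic RBMs \cite{BKMM19}.
To our knowledge, the new points here are that the update probabilities are submodular up to $\gamma/\beta$, and that this property yields a mixing time bound.

For larger fields, up to the threshold $\lambda_c$ of Guo and Lu \cite{GL18}, a separate result \cite[Theorem 6]{FGY26} gives a $\widetilde O(n^3)$ mixing time for the Glauber dynamics.
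We do not treat the range $\gamma/\beta<\lambda<\lambda_c$, where submodularity can fail.
It would be interesting to obtain a near-linear bound there.

\section{Proof overview}

Let $F_t(x)$ be the expected number of ones after $t$ steps from $x$.
By the monotone coupling, the distance to $\mu$ is at most the gap $F_t(\one)-F_t(\zero)$ between the all-one and all-zero starts.
We show that $F_t$ is increasing and submodular for every $t$ (Section~\ref{sec:submodular}).

Now take one step from $\zero$.
Each vertex becomes $1$ with probability at least some $q>0$.
For a full scan of the RBM in Theorem~\ref{thm:rbm}, one can take $q=1/2$.
By diminishing returns, switching on each vertex with probability $q$ gains at least a $q$ fraction of what is gained by switching on all of them.
So $F_{t+1}(\zero)$ exceeds $F_t(\zero)$ by at least $q$ times the gap, while $F_{t+1}(\one)\le F_t(\one)$.
The gap therefore shrinks by a factor $1-q$ at each step (Section~\ref{sec:mixing}).

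\section{Preliminaries}

Throughout, $\mu$ is the Gibbs distribution of a system satisfying Condition~\ref{cond}.

\subsection{Submodular functions}

We write $\preceq$ for the coordinatewise order on $\{0,1\}^V$, $|x|$ for the number of ones in $x$, and $x^{i\gets c}$ for $x$ with coordinate $i$ set to $c$.
The words increasing and decreasing are meant in the weak sense.
For $F:\{0,1\}^V\to\mathbb R$, let
\[
  \partial_iF(x):=F(x^{i\gets1})-F(x^{i\gets0}),
\]
which does not depend on $x_i$.
Let $\cC$ be the set of \emph{increasing submodular} functions, namely those $F$ for which every $\partial_iF$ is nonnegative and decreasing.
The set $\cC$ contains $x\mapsto|x|$ and is closed under convex combinations.

\subsection{Heat-bath updates and the monotone coupling}

Given the other coordinates of $x$, the probability under $\mu$ that $v$ takes the value $1$ is
\[
  p_v(x)=\frac1{1+R_v(x)},\qquad\text{where}\quad R_v(x):=\lambda_v\prod_{u:\,uv\in E}\beta_{uv}\,(\beta_{uv}\gamma_{uv})^{-x_u}.
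\]
Each factor in the product is decreasing in $x_u$ and at most $1$. Hence
\begin{align}\label{eq:p}
  p_v\text{ is increasing}\qquad\text{and}\qquad p_v\ge\frac1{1+\lambda}.
\end{align}
The \emph{heat-bath update} at $v$ draws a uniform $U\in[0,1]$, and sets $x_v$ to $1$ if $U\le p_v(x)$ and to $0$ otherwise.
It leaves $\mu$ invariant, and its transition matrix $P_v$ acts on functions by
\begin{align}\label{eq:Pv}
  P_vF(x)=F(x^{v\gets0})+p_v(x)\,\partial_vF(x).
\end{align}
By \eqref{eq:p}, if $x\preceq y$ are updated with the same $U$, then they remain ordered.
This is the standard \emph{monotone coupling}; see \cite[Chapter 22]{LP17}.
It shows that $P_v$ maps decreasing functions to decreasing functions.

\section{Submodularity of heat-bath updates}\label{sec:submodular}

We first check the update probabilities.
This is the only use of the bound $\lambda\le\gamma_e/\beta_e$.

\begin{lemma}\label{lem:local}
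For every vertex $v$, we have $p_v\in\cC$.
\end{lemma}

\begin{proof}
In view of \eqref{eq:p}, it remains to show that $\partial_j\partial_ip_v(x)\le0$ for $i\ne j$.
This quantity vanishes unless both $i$ and $j$ are neighbours of $v$, so suppose that they are.
Let $a:=\beta_{vi}\gamma_{vi}\ge1$ and $b:=\beta_{vj}\gamma_{vj}\ge1$, and let $r:=R_v(x^{i\gets0,\,j\gets0})$.
Switching on $i$ divides $R_v$ by $a$, and switching on $j$ divides it by $b$. Therefore
\begin{align}\label{eq:second}
  \partial_j\partial_ip_v(x)
  =\frac1{1+r}-\frac a{a+r}-\frac b{b+r}+\frac{ab}{ab+r}
  =\frac{r(a-1)(b-1)(r^2-ab)}{(1+r)(a+r)(b+r)(ab+r)}.
\end{align}
Keeping only the factors of $i$ and $j$ in $R_v$ gives $r\le\lambda\beta_{vi}\beta_{vj}$.
Since $\lambda\beta_e\le\gamma_e$, we get $r^2\le(\lambda\beta_{vi}^2)(\lambda\beta_{vj}^2)\le ab$, and so \eqref{eq:second} is at most $0$.
\end{proof}

\begin{lemma}\label{lem:preserve}
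If $F\in\cC$, then $P_vF\in\cC$ for every vertex $v$.
\end{lemma}

\begin{proof}
As $P_vF$ does not depend on $x_v$, we have $\partial_vP_vF=0$.
For $i\ne v$, apply the product rule $\partial_i(gh)(x)=g(x^{i\gets0})\,\partial_ih(x)+\partial_ig(x)\,h(x^{i\gets1})$ to \eqref{eq:Pv}:
\begin{align*}
  \partial_iP_vF(x)
  &=\partial_iF(x^{v\gets0})+p_v(x^{i\gets0})\,\partial_v\partial_iF(x)+\partial_ip_v(x)\,\partial_vF(x^{i\gets1})\\
  &=(P_v\partial_iF)(x^{i\gets0})+\partial_ip_v(x)\,\partial_vF(x^{i\gets1}).
\end{align*}
In the last line, the first term is nonnegative and decreasing in $x$, because $\partial_iF$ has both properties and $P_v$ preserves them.
The second term is a product of two nonnegative decreasing functions, since $p_v\in\cC$ by Lemma~\ref{lem:local} and $F\in\cC$.
So the sum is nonnegative and decreasing.
\end{proof}

\section{Mixing from submodularity}\label{sec:mixing}

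The next lemma is a standard consequence of the greedy bound of Edmonds \cite{Edm70}; compare also \cite{FMV11}.
Note that it does not require the coordinates to be independent.

\begin{lemma}\label{lem:greedy}
Let $F\in\cC$, and let $Y\in\{0,1\}^V$ be random with $\Pr[Y_i=1]\ge q$ for all $i$. Then
\[
  \Ex F(Y)\ge F(\zero)+q\,\big(F(\one)-F(\zero)\big).
\]
\end{lemma}

\begin{proof}
Identify $V$ with $\{1,\dots,n\}$, and let $y_{<i}$ be $y$ with the coordinates $i,\dots,n$ set to $0$.
Telescoping, and using that $\partial_iF$ is decreasing,
\[
  F(y)-F(\zero)=\sum_iy_i\,\partial_iF(y_{<i})\ge\sum_iy_i\,\partial_iF(\one_{<i}).
\]
The coefficients $\partial_iF(\one_{<i})$ are nonnegative and sum to $F(\one)-F(\zero)$.
Put $y=Y$ and take expectations.
\end{proof}

\begin{theorem}\label{thm:mixing}
Let $P$ be a convex combination of products of the matrices $P_v$.
Suppose that one step of $P$ from $\zero$ leaves each vertex at $1$ with probability at least $q>0$.
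Then, for every $x$ and $t$,
\[
  \DTV{P^t(x,\cdot)}{\mu}\le n(1-q)^t.
\]
\end{theorem}

\begin{proof}
Let $F_0(x):=|x|$, $F_t:=P^tF_0$, and $D_t:=F_t(\one)-F_t(\zero)$.
By Lemma~\ref{lem:preserve} and induction, $F_t\in\cC$ for all $t$.
Since $F_{t+1}=PF_t$,
\[
  F_{t+1}(\one)\le F_t(\one)\qquad\text{and}\qquad F_{t+1}(\zero)\ge F_t(\zero)+qD_t.
\]
The first inequality holds because $F_t$ is largest at $\one$, and the second is Lemma~\ref{lem:greedy} with $Y\sim P(\zero,\cdot)$.
Subtracting gives $D_{t+1}\le(1-q)D_t$, and hence $D_t\le n(1-q)^t$.

Now run four copies of the chain with the same vertex choices and the same uniform variables, started from $\zero$, from $\one$, from $x$, and from a sample of $\mu$.
Call the first two $X^-_t$ and $X^+_t$.
The other two stay between them, and the last has law $\mu$ at all times. Thus
\[
  \DTV{P^t(x,\cdot)}{\mu}\le\Pr[X_t^+\ne X_t^-]\le\Ex\big[|X_t^+|-|X_t^-|\big]=D_t.\qedhere
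\]
\end{proof}

\section{Proof of main results}\label{sec:main}

Since $1-q<e^{-q}$, the bound in Theorem~\ref{thm:mixing} is less than $\epsilon$ once $t\ge\frac1q\log\frac n\epsilon$.
It only remains to identify $q$ for each chain.

\begin{proof}[Proof of Theorem~\ref{thm:scan}]
No edge lies inside a layer, so redrawing a layer is the same as updating its vertices one at a time.
Two consecutive steps of the sampler therefore form a product $P$ in which every $P_v$ occurs exactly once.
By \eqref{eq:p}, Theorem~\ref{thm:mixing} applies with $q=\frac1{1+\lambda}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rbm}]
The system \eqref{eq:reparam} satisfies Condition~\ref{cond} with $\lambda=1$.
By Theorem~\ref{thm:scan}, the distance after $2t$ steps is at most $n2^{-t}$, which is less than $\epsilon$ for $t=\lfloor\log_2\frac n\epsilon\rfloor+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:glauber}]
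Here $P=\frac1n\sum_vP_v$.
By \eqref{eq:p}, Theorem~\ref{thm:mixing} applies with $q=\frac1{(1+\lambda)n}$.
\end{proof}

\begin{remark}[Sharpness]
The dependence on $n$ in Theorem~\ref{thm:rbm} is optimal up to the factor $2$.
Let $\theta=0$, and let the nonzero weights form a perfect matching and be so large that $\mu(\one)\ge0.9$.
Starting from $\zero$, each matched pair stays at $00$ for $t$ steps with probability $2^{-t}$, independently of the other pairs.
For $t\le\log_2n-1$, the chain is thus at $\one$ with probability at most $(1-2/n)^{n/2}\le1/e$.
Hence $t_{\mathrm{mix}}(1/2)>\log_2n-1$.

The threshold in Lemma~\ref{lem:local} is also exact.
For uniform parameters $(\beta,\gamma,\lambda)$ with $\beta\gamma>1$ and a vertex of degree two, we have $r=\lambda\beta^2$ and $a=b=\beta\gamma$, so \eqref{eq:second} is positive whenever $\lambda>\gamma/\beta$.
\end{remark}

\end{document}
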